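\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title{On generators of semiabelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neftin proved that every semiabelian $p$-group is a quotient of an iterated
wreath product of abelian $p$-groups of the same rank. This is the group
theoretic part of the solution of the minimal ramification problem for these
groups. We give a short proof. A semiabelian group has a sequence of
generators satisfying a commutation condition that passes to subsequences,
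and Burnside's basis theorem cuts this sequence down to the right length.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this note are finite. The \emph{rank} $d(G)$ of a group $G$ is
the least size of a generating set, and an epimorphism is \emph{rank
preserving} if its source and target have the same rank. The minimal
ramification problem asks whether every $p$-group $G$ is the Galois group of a
tame extension of $\mQ$ with exactly $d(G)$ ramified primes. Kisilevsky and
Sonn \cite{KS} gave a positive answer for the following family, which we
describe as in \cite{N}.

\begin{defn}
We write $\mG_p$ for the smallest class of groups that contains the abelian
$p$-groups and is closed under standard wreath products and under images of
rank preserving epimorphisms.
\end{defn}

It is to be compared with a class in which no attention is paid to ranks.

\begin{defn}\label{semiabelian.def}
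The class $\mS$ of \emph{semiabelian} groups is the smallest one such that:
\begin{enumerate}
\item the trivial group lies in $\mS$,
\item every semidirect product $A\rtimes H$, with $A$ abelian and $H\in\mS$,
lies in $\mS$,
\item every quotient of a member of $\mS$ lies in $\mS$.
\end{enumerate}
The class of $p$-groups in $\mS$ is denoted by $\mS_p$.
\end{defn}

Neftin showed that $\mG_p=\mS_p$ by proving the first assertion of the next
theorem \cite[Theorem 1.3]{N}. The second assertion was deduced from his work
by Kisilevsky, Neftin and Sonn \cite[\S 3]{KNS}.

\begin{thm}\label{main.thm}
Every semiabelian $p$-group $G$ is the image of a rank preserving epimorphism
$$A_1\wr(A_2\wr\cdots\wr A_r)\ra G$$
with $A_1,\ldots,A_r$ abelian $p$-groups. If $G\neq\{1\}$, one can take
$r=d(G)$ and each $A_i$ a cyclic subgroup of $G$.
\end{thm}

The difficulty is to control the rank. The proof in \cite{N} starts from
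Dentzer's decomposition $G=AH$, with $A$ abelian and normal and $H$ a proper
semiabelian subgroup \cite{Den}. It chooses $A$ and $H$ minimal, proves
$A\cap H\subseteq A^p[A,H]\cap\Phi(H)$ by an induction along chains of such
decompositions, and then follows the rank through three kinds of epimorphisms.

We shall work with generators instead of subgroups. The point is that
semiabelianity can be recorded as a condition on a sequence of generators
which survives the deletion of \emph{any} of its terms. The rank is then
controlled by one application of Burnside's basis theorem, which is the only
result quoted in our proof of Theorem \ref{main.thm}. In particular we need
neither Dentzer's theorem, nor minimal decompositions, nor a formula for the
rank of a wreath product.

\section{Properties of admissible sequences}

Semiabelian groups go back to work of Saltman \cite{Sal} and Thompson \cite{T}
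on the inverse Galois problem (see \cite{Ki} for the history). A familiar
description presents them as products of abelian subgroups, each normalized by
those that follow it (see \cite{Den} and \cite[Chapter IV]{MM}). The following
notion is a version of this description for single elements. We write
$x^h=h^{-1}xh$.

\begin{defn}
A sequence $(x_1,\ldots,x_n)$ of elements of a group is \emph{admissible} if,
for each $i$, the conjugates
$$x_i^h,\qquad h\in\langle x_{i+1},\ldots,x_n\rangle,$$
commute with one another.
\end{defn}

\begin{lem}\label{basic.lem}\
\begin{enumerate}
\item Every subsequence of an admissible sequence is admissible.
\item Every semiabelian group is generated by an admissible sequence.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Deleting terms can only shrink the set of conjugates of a remaining term
that are required to commute.

(2) It suffices to check that the groups generated by admissible sequences
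satisfy the three conditions of Definition \ref{semiabelian.def}. The trivial
group is generated by the empty sequence. Suppose that $H$ is generated by an
admissible sequence $(x_1,\ldots,x_n)$ and acts on an abelian group
$A=\langle a_1,\ldots,a_m\rangle$. Then
$(a_1,\ldots,a_m,x_1,\ldots,x_n)$ generates $A\rtimes H$, and it is admissible
because all conjugates of each $a_j$ lie in $A$. Finally, an epimorphism
carries an admissible generating sequence to an admissible generating
sequence.
\end{proof}

\section{Equality of families}

The proof of Theorem \ref{main.thm} has two steps. Step I produces an
admissible generating sequence of length $d(G)$, and Step II turns such a
sequence into an epimorphism from a wreath product.

\subsection*{Step I}
Burnside's basis theorem \cite[Theorem 12.2.1]{H} states that every generating
set of a $p$-group $G$ contains a generating set with exactly $d(G)$ elements.
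(One keeps elements whose images form a basis of the $\mathbb{F}_p$-vector
space $G/\Phi(G)$, where $\Phi(G)$ is the Frattini subgroup.) It is used in
this form in \cite[Proposition 1]{KS} to compute the rank of a wreath product.

\begin{prop}\label{short.prop}
A semiabelian $p$-group $G$ is generated by an admissible sequence of length
$d(G)$.
\end{prop}

\begin{proof}
By Lemma \ref{basic.lem}(2), some admissible sequence generates $G$. By
Burnside's theorem, a subsequence of length $d(G)$ still generates $G$. By
Lemma \ref{basic.lem}(1), this subsequence is admissible.
\end{proof}

\subsection*{Step II}
Recall that for a cyclic group $C=\langle c\rangle$ and a group $V$, the
standard wreath product $C\wr V$ is the semidirect product $B\rtimes V$, where
$$B=\prod_{v\in V}\langle c^v\rangle$$
is a direct product of copies of $C$ and $V$ acts by $(c^v)^u=c^{vu}$. It is
generated by $c$ and $V$. Iterated wreath products are bracketed from the
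right.

The map constructed below is a standard one. It combines the epimorphism
$A\wr H\ra A\rtimes H$ of \cite[Lemma 16.4.3]{FJ} with the change of the
acting group used in \cite[\S 4]{N}. We verify it directly.

\begin{prop}\label{wreath.prop}
Let $G$ be a group generated by an admissible sequence $(x_1,\ldots,x_r)$ with
$r\geq 1$, and let
$$W=\langle x_1\rangle\wr(\langle x_2\rangle\wr\cdots\wr\langle x_r\rangle).$$
Then $d(W)\leq r$ and there is an epimorphism $W\ra G$.
\end{prop}

\begin{proof}
If $r=1$ then $W=G$. Let $r>1$ and put
$V=\langle x_2\rangle\wr\cdots\wr\langle x_r\rangle$. By induction on $r$, we
have $d(V)\leq r-1$ and there is an epimorphism
$\phi:V\ra\langle x_2,\ldots,x_r\rangle$. Write $W=B\rtimes V$ as above, with
$c$ a copy of $x_1$. Since $c$ and $V$ generate $W$, we have $d(W)\leq r$.

The elements $x_1^{\phi(v)}$, $v\in V$, have the same order as $c$, and they
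commute with one another by admissibility. Hence there is a homomorphism
$$\beta:B\ra G,\qquad \beta(c^v)=x_1^{\phi(v)}\quad(v\in V).$$
For $u\in V$, the identity $\beta(b^u)=\beta(b)^{\phi(u)}$ holds for the
generators $b=c^v$, as both sides equal $x_1^{\phi(vu)}$, and so it holds for
all $b\in B$. Therefore $bv\mapsto\beta(b)\phi(v)$ is a homomorphism
$B\rtimes V\ra G$. Its image contains $x_1,\ldots,x_r$, so it is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}]
If $G=\{1\}$, take $r=1$ and $A_1=\{1\}$. Otherwise, Proposition
\ref{short.prop} gives an admissible generating sequence $(x_1,\ldots,x_r)$
with $r=d(G)$. Put $A_i=\langle x_i\rangle$ and
$W=A_1\wr(A_2\wr\cdots\wr A_r)$. By Proposition \ref{wreath.prop} there is an
epimorphism $W\ra G$, and
$$d(G)\leq d(W)\leq r=d(G).$$
Thus the epimorphism is rank preserving.
\end{proof}

The equality of the two families follows as in \cite{N}.

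\begin{cor}
$\mG_p=\mS_p$.
\end{cor}

\begin{proof}
Iterated wreath products of abelian $p$-groups belong to $\mG_p$, so Theorem
\ref{main.thm} gives $\mS_p\subseteq\mG_p$. Conversely, $\mS_p$ contains the
abelian $p$-groups and is closed under quotients. It is also closed under
standard wreath products, by \cite[Theorem 2.8]{Den} (see
\cite[Proposition 3]{KS}). Hence $\mG_p\subseteq\mS_p$.
\end{proof}

\begin{rem}
Proposition \ref{wreath.prop} has a converse. By the proof of Lemma
\ref{basic.lem}(2), every quotient of an iterated wreath product of $r$ cyclic
groups is generated by an admissible sequence of length $r$, and such a
quotient is semiabelian by definition. So a nontrivial group, of any order, is
semiabelian if and only if it is generated by an admissible sequence. The
least length of such a sequence is the least possible number $r$ of cyclic
factors, that is, the \emph{wreath length} introduced in \cite{KNS}.
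\end{rem}

\end{document}
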